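\documentclass[12pt]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Quasi-exact solutions of nonlinear differential equations with optimal accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-exact solutions in the form of polynomials of arbitrary degree $N$ in the logistic function are considered.
It is shown that every front or pulse with hyperbolic end states has such approximations with error $\exp(-(\kappa-o(1))\sqrt{N\log N})$, where $\kappa$ is expressed through the decay rate of the wave and the distance to its complex singularities.
This order is optimal for waves with oscillating tails.
The constant $\kappa$ is proved to be exact for the Korteweg--de Vries--Burgers fronts of almost all amplitudes and for the oscillating ground states of the Kawahara equation.
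For large fronts of the Kuramoto--Sivashinsky equation it is exact to within the factor $\sqrt2$.
\end{abstract}

\section{Introduction}

Polynomials in the logistic function $Q(z)=1/(1+e^z)$, or equivalently in the hyperbolic tangent, are a standard source of exact solutions of nonlinear differential equations (DEs) \cite{Kud88,Malfliet,Kud12}.
For nonintegrable DEs they give solutions only at special values of the parameters.
Kudryashov and Kochanov \cite{KK} proposed to keep these expressions at nearby values and to measure the deviation left after substitution.
They found such quasi-exact solutions for the Kuramoto--Sivashinsky, the Korteweg--de Vries--Burgers and the Kawahara equations; see also \cite{Kud13}.
The degree of the polynomial in \cite{KK} equals the pole order, so the error is a fixed function of the parameters and cannot be reduced.
Closeness to a true solution is not proved there.

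In this paper we let the degree $N$ grow and find how small the error can be made.
The idea of expanding in Chebyshev polynomials after a mapping of the line, with a scale depending on $N$, is known in numerical analysis \cite{GO,Boyd}.
For exponentially decaying functions analytic in a strip, sinc and mapped Chebyshev expansions give errors $\exp(-c\sqrt N)$ \cite{Stenger,AR}, and root-exponential rates also arise for Hermite and Laguerre expansions \cite{HY}.
We obtain a faster rate for traveling waves, together with lower bounds for the deviation itself.
To our knowledge no lower bounds of this kind were available.

Consider the equation
\begin{equation}\label{pde}
u_t+uu_x+L(\partial_x)u_x=0,\qquad L(\mu)=\beta_1\mu+\dots+\beta_m\mu^m,
\end{equation}
with real coefficients, $m\ge2$ and $\beta_m\ne0$.
Put $u=C_0+y(x-C_0t)$, denote the traveling coordinate again by $x$, and integrate once. This gives
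\begin{equation}\label{ode}
E[y]\equiv L(D)y+\tfrac12(y^2-A^2)=0,\qquad D=\frac{d}{dx},
\end{equation}
where we take $A>0$.

\emph{\textbf{Definition 1.} A wave is a nonconstant real solution $Y$ of Eq.\eqref{ode} with limits $y_\pm\in\{A,-A\}$ at $\pm\infty$, such that the polynomials $p_\pm(\mu)=L(\mu)+y_\pm$ have no purely imaginary roots.}

The \emph{exponents} of the end $+\infty$ are the roots of $p_+$ with $\re\mu<0$. Those of the end $-\infty$ are the roots of $p_-$ with $\re\mu>0$. They are counted with multiplicity.
The \emph{rate} $\lambda_\pm$ of an end is the least value of $|\re\mu|$ among its exponents.
An end is \emph{simple} if it has one exponent, and \emph{oscillatory} if it has exactly two and they are not real.
Let $|\im x|<d$ be the widest strip in which $Y$ is holomorphic. We shall see that $0<d<\infty$.

\emph{\textbf{Definition 2.} A quasi-exact solution of degree $N$ and its error are
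\begin{equation}\label{ans}
y(x)=\sum_{n=0}^N a_nQ(kx)^n,\qquad \varepsilon[y]=\sup_{x\in\mathbb R}|E[y](x)|,
\end{equation}
where $k>0$ and the $a_n$ are real. A sequence $y_N$ approximates $Y$ if $y_N(\cdot+s_N)\to Y$ uniformly on $\mathbb R$ for some real $s_N$.}

The error used in \cite{KK} is $k\,\varepsilon[y]$, because the equation is written there in the variable $z=kx$. We denote
\begin{equation}\label{kappa}
\ell_N=\sqrt{N\log N},\qquad \kappa=\sqrt{\lambda d/2},
\end{equation}
where the rate $\lambda$ is specified in each statement.

\begin{theorem}\label{upper}
Let $Y$ be a wave and $\lambda=\min(\lambda_+,\lambda_-)$. If one end is simple, one may take for $\lambda$ the rate of the other end. There are quasi-exact solutions $y_N$ of degree $N$ with $y_N(\pm\infty)=y_\pm$ and
\[
\varepsilon[y_N]+\max_{0\le j\le m}\sup_{\mathbb R}|D^j(y_N-Y)|\le e^{-(\kappa-o(1))\ell_N},\qquad N\to\infty .
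\]
\end{theorem}

We say that $Y$ has \emph{property (P)} if there are a point $x_0$ with $\im x_0=d$ and positive numbers $r_n\to0$ such that $r_n^mY(x_0+r_nz)\to c_0z^{-m}$, $c_0\ne0$, locally uniformly in $\im z<0$.

\begin{theorem}\label{lower}
Let the wave $Y$ have an oscillatory end of rate $\lambda$. Every sequence of quasi-exact solutions $y_N$ of degree $N$ which approximates $Y$ satisfies
\[
\varepsilon[y_N]\ge e^{-(\sqrt2\,\kappa+o(1))\ell_N},
\]
whatever the choice of $k$ and of the coefficients. If $Y$ has property (P), the factor $\sqrt2$ can be omitted.
\end{theorem}

These theorems are proved in Sections 2 and 3. In Sections 4--6 they are applied to the three equations of \cite{KK}, and property (P) is proved for the last two.
The letters $c$ and $C$ denote positive constants independent of $N$ and $k$.

\section{Method applied}

The construction consists of the following steps.

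\emph{Step 1: Finding the exponents.} We pass to Eq.\eqref{ode} and find the rates $\lambda_\pm$ from the polynomials $p_\pm$.

\emph{Step 2: Choice of $k$.} We take
\begin{equation}\label{k}
k=(1+o(1))\sqrt{\frac{2\lambda\log N}{dN}} .
\end{equation}
If a simple end is used, we require its rate to be an integer multiple of $k$. This is compatible with \eqref{k}, since $k\to0$.

\emph{Step 3: Passing to an angular variable.} For $0<\theta<\pi$ we put
\begin{equation}\label{theta}
x=-\frac2k\log\tan\frac\theta2,\qquad Q(kx)=\sin^2\frac\theta2,\qquad D=-\frac k2\sin\theta\,\frac{d}{d\theta}.
\end{equation}
Expressions \eqref{ans} become cosine polynomials of degree $N$. For $N\ge m$ the deviation $E[y]$ is a cosine polynomial of degree at most $2N$.
For complex $\theta=a+it$ we have $\tan(\theta/2)=(\sin a+i\sinh t)/(\cos a+\cosh t)$. Hence $g(x)=|\im\theta|$ satisfies
\begin{equation}\label{green}
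\tanh g(x)=\frac{|\sin(k\im x/2)|}{\cosh(k\re x/2)} .
\end{equation}

\emph{Step 4: Finding the coefficients.} We truncate the cosine series of the wave and correct the two end values.

\emph{Remark 2.1.} The coefficients can also be sought algebraically. The quantity $J=\pi^{-1}\int_0^\pi E[y]^2d\theta$ is a polynomial of degree four in $a_0,\dots,a_N$, and $J\le\varepsilon[y]^2\le(4N+1)J$. Minimizing $J$ instead of $\varepsilon[y]$ therefore does not affect the estimates of the error.

To justify the method we need two lemmas. The first is a bound of Keller--Osserman type.

\begin{lemma}\label{KO}
If $y$ is holomorphic and $|E[y]|\le1$ in the disc $|x-x_1|<\rho\le1$, then $|y(x_1)|\le C\rho^{-m}$, where $C$ depends only on $L$ and $A$.
\end{lemma}

\begin{proof}
Shrinking the disc, we may assume that $y$ is holomorphic on its closure.
Let the maximum $M>0$ of $(\rho-|x-x_1|)^m|y(x)|$ be attained at $x_2$, and put $h=\rho-|x_2-x_1|\le1$.
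For $|x-x_2|\le h/2$ we have $|y|\le2^mMh^{-m}$. The Cauchy estimates give $|L(D)y(x_2)|\le CMh^{-2m}$.
Thus $M^2h^{-2m}\le CMh^{-2m}+A^2+2$, and $M\le C$.
\end{proof}

\begin{lemma}\label{sector}
For $0<\lambda'<\lambda_\pm$ there are $\delta,X>0$ such that $Y$ is holomorphic in the sector $\pm\re x>X$, $|\im x|\le\delta|\re x|$, and $|Y-y_\pm|\le Ce^{-\lambda'|\re x|}$ there.
Moreover $0<d<\infty$, and $Y$ has a singular point on the line $\im x=d$.
\end{lemma}

\begin{proof}
Consider the end $+\infty$. The vector $Z=(Y-y_+,Y',\dots,Y^{(m-1)})$ tends to zero by the equation and the interpolation inequalities for derivatives. It satisfies a polynomial system $Z'=F(Z)$ with $|F(Z)|\le C_1|Z|$ for complex $|Z|\le1$.
Fix $\lambda''\in(\lambda',\lambda_+)$. By the stable manifold theorem $|Z(t)|\le Ce^{-\lambda''t}$ for real $t>0$.
Take $\delta$ with $2C_1\delta\le\lambda''-\lambda'$. By Gronwall's inequality along the radii, for large $t$ the solution continues to the disc $|x-t|<2\delta t$ and is bounded there by $Ce^{-\lambda't}$. Taking $t=\re x$ proves the first claim.

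Together with local analyticity this gives $d>0$. If $Y$ were entire, it would be bounded by Lemma \ref{KO} and hence constant, so $d<\infty$.
If all points of the lines $\im x=\pm d$ were regular, the two sectors and compactness would give a wider strip. The singular points are symmetric about the real axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Choose $k$ as in Step 2. Fix $d'<d$ and $\lambda'<\lambda$, and put $\eta=kd'/2$ and $f(\theta)=Y(x(\theta))$.

We first show that $f$ is holomorphic and bounded, uniformly in small $k$, in the rectangle $0\le\re\theta\le\pi$, $0\le\im\theta\le\eta$ with the corners $0$ and $\pi$ removed.
By \eqref{green}, its image satisfies
\[
|\im x|\le\pi/k,\qquad \sin(k|\im x|/2)\le\eta\cosh(k\re x/2).
\]
Let $\delta$ and $X$ serve for both sectors of Lemma \ref{sector}.
If $|\re x|\ge\pi/(\delta k)$, then $|\im x|\le\delta|\re x|$.
Otherwise $|\im x|\le(\pi d'/2)\cosh(\pi/(2\delta))$.
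So there is a fixed $X_1>X$ such that all points of the image with $|\re x|\ge X_1$ lie in the sectors.
For $|\re x|\le X_1$ we have $|\im x|\le d'+o(1)$, so these points lie in a fixed compact part of the strip. The claim follows.

In the formula for the cosine coefficients,
\[
c_n=\frac2\pi\re\int_0^\pi f(\theta)e^{in\theta}d\theta,\qquad n\ge1,
\]
we replace the segment by the other three sides of the rectangle. The upper side contributes $O(e^{-n\eta})$.
On the side $\theta=it$ we have $x=(2/k)(\log\coth(t/2)-i\pi/2)$ and $e^{in\theta}d\theta=ie^{-nt}dt$. Therefore only $\im f(it)$ contributes.
If $\lambda_+\ge\lambda$, Lemma \ref{sector} gives $|\im f(it)|\le C(t/2)^\alpha$ with $\alpha=2\lambda'/k$.

Suppose instead that this end is simple and $\lambda_+=jk$ with an integer $j$. Its stable manifold is an analytic curve, on which the flow is analytically linearizable. Hence $Y=\Phi(e^{-\lambda_+x})$ for large $\re x$, where $\Phi$ is a convergent power series with real coefficients.
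On our side $e^{-\lambda_+x}=(-1)^j\tanh^{2j}(t/2)$ is real, so the contribution vanishes.

The side $\theta=\pi+it$ is treated in the same way. Since $\Gamma(\alpha+1)\le\alpha^\alpha$ for $\alpha\ge1$, we get $|c_n|\le Ce^{-n\eta}+C(\alpha/n)^\alpha$ and
\[
\sum_{n>N}n^m|c_n|\le N^C\left(e^{-N\eta}+(\alpha/N)^\alpha\right).
\]
By \eqref{k},
\[
N\eta=(d'/d+o(1))\,\kappa\ell_N,\qquad \alpha\log(N/\alpha)=(\lambda'/\lambda+o(1))\,\kappa\ell_N .
\]
By \eqref{theta}, $|D^j\cos n\theta|\le Cn^j$. So the partial sum of the cosine series approximates $Y$ and its first $m$ derivatives with this accuracy.
Adding a linear function of $Q$ of the same size restores the end values, and we obtain $y_N$.
The same bound holds for $E[y_N]=E[y_N]-E[Y]$.
The function $y_N$ does not depend on $d'$ and $\lambda'$, so we may let $d'\to d$ and $\lambda'\to\lambda$.
\end{proof}

\section{Limit of accuracy of quasi-exact solutions}

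If $S$ is a polynomial of degree at most $n$ and $|S|\le M$ on $[0,1]$, Bernstein's inequalities for trigonometric polynomials give
\begin{equation}\label{bern}
|S(Q(kx))|\le Me^{ng(x)}\quad(x\in\mathbb C),\qquad
|D\,S(Q(kx))|\le\frac{nkM}{2\cosh(kx/2)}\quad(x\in\mathbb R).
\end{equation}

Throughout this section $N$ runs over an infinite set, $y_N$ approximates $Y$, and
\begin{equation}\label{H}
\varepsilon[y_N]\le e^{-H},\qquad H=K\ell_N,
\end{equation}
with a fixed $K>0$. We have to show that $K\le\sqrt2\,\kappa$, and that $K\le\kappa$ under (P).

Translate $Y$ so that $Y'(0)\ne0$, and write $k=k_N$, $s=s_N$, $f_N(x)=y_N(x+s)$.
Both $f_N-Y$ and $L(D)(f_N-Y)$ tend to zero uniformly. By interpolation, so do the derivatives of $f_N-Y$ up to order $m$.
The second inequality in \eqref{bern} now gives
\begin{equation}\label{tau}
\tau\equiv\frac{Nk}{2\cosh(ks/2)}\ge c,\qquad\text{hence}\qquad k|s|\le2\log(CNk).
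\end{equation}

We show first that a small error requires a small $k$. The substitution $x\to-x$ replaces $Q$ by $1-Q$ and preserves the form of Eq.\eqref{ode}, so it suffices to treat the end $+\infty$. Put
\[
w=y_N-y_+,\qquad Z=(w,w',\dots,w^{(m-1)}),\qquad \gamma=\min\Bigl(1,\inf_{n\ge0}|p_+(-nk)|\Bigr).
\]

\begin{lemma}\label{tail}
Suppose that for some $\delta>0$
\begin{equation}\label{T}
\gamma\ge ce^{-C/k},\qquad |Z(s+t)|\ge ce^{-(\lambda+\delta)t}-Ce^{-H}\quad(t\ge0).
\end{equation}
Then
\begin{equation}\label{kH}
kH\le2(\lambda+\delta)\bigl(\log(6+Nk)+k|s|\bigr)+C(1+k).
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta=e^{-kx}$, $|\zeta|<1$, expand $w=\sum_{n\ge0}w_n\zeta^n$ and
\[
E[y_N]=p_+(D)w+\tfrac12w^2=\sum_{n\ge0}R_n\zeta^n .
\]
Since $w_0\to0$ and $y_+w_0+w_0^2/2=R_0$, we have $|w_0|\le Ce^{-H}$.

Put $r=(6+Nk)^{-2}$. On the circle $|\zeta|=2r$ formula \eqref{green} gives $\tanh g\le2\sqrt{2r}<1/2$, so $g\le4\sqrt r$.
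By \eqref{bern}, $|E[y_N]|\le e^{-H+8/k}$ on this circle. Hence $\sum|R_n|r^n\le B\equiv2e^{-H+8/k}$.
Comparing coefficients, we see that $W(t)=\sum|w_n|t^n$ satisfies
\[
\gamma W(t)\le B+\tfrac12W(t)^2,\qquad0\le t\le r .
\]
If $2B\ge\gamma^2$ or $|w_0|\ge\gamma$, then $H\le C/k+C$ and \eqref{kH} holds.
Otherwise $W(0)<\gamma$ and $W$ cannot take the value $\gamma$. Then $W<\gamma$ on $[0,r]$, and $W(r)\le2B/\gamma$.

Thus $|w|\le2B/\gamma$ in the half-plane $\re x\ge X=(2/k)\log(6+Nk)$.
The Cauchy estimates give $|Z(X+1+|s|)|\le CB/\gamma$. Comparing with \eqref{T}, we obtain
\[
H\le(\lambda+\delta)(X+1+2|s|)+C/k+C,
\]
which is \eqref{kH}.
\end{proof}

Next we show that a small error requires a large $\tau$. The second part of the proof uses the mechanism of Ostrowski's overconvergence theorem \cite{Titchmarsh}. The facts on subharmonic functions used in it can be found in \cite{Ransford}.

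\begin{lemma}\label{pole}
If $k\to0$, then $\limsup H/\tau\le2d$. If $Y$ has property (P), then $\limsup H/\tau\le d$.
\end{lemma}

\begin{proof}
By \eqref{green}, $Ng(x+s)/\tau\to|\im x|$ locally uniformly in $\mathbb C$. Therefore \eqref{bern} gives, on compact sets,
\begin{equation}\label{growth}
|f_N(x)|\le Ce^{\tau(|\im x|+o(1))},\qquad |E[f_N](x)|\le e^{-H+2\tau(|\im x|+o(1))}.
\end{equation}
Suppose that $H\ge2d'\tau$ along a subsequence, with $d'>d$. By \eqref{growth} and Lemma \ref{KO}, the $f_N$ are locally bounded in $|\im x|<d'$. By Vitali's theorem $Y$ extends to this strip, which is impossible. This proves the first claim, and also that $\tau\to\infty$.

Now assume (P), and suppose that $H\ge d'\tau$ along a subsequence, with $d'>d$.
Let $F_N$ be the exact solution of Eq.\eqref{ode} with the same Cauchy data at $x=0$ as $f_N$.
Let $\Omega$ be a simply connected domain which contains the strip $|\im x|<d$ and to which $Y$ extends.
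By continuous dependence on the data, $F_N\to Y$ on compact subsets of $\Omega$.
By Gronwall's inequality, $|f_N-F_N|\le Ce^{-H}$ on each bounded real interval.

For a sequence of holomorphic functions $h_N$ put
\[
[h](x)=\limsup_{N\to\infty,\ x'\to x}\tau^{-1}\log|h_N(x')| .
\]
If the functions under the limit are locally bounded above, $[h]$ is subharmonic or identically $-\infty$. The Cauchy estimates give $[h']\le[h]$. Define
\[
\psi=\max([f],0)\ \text{ and }\ v=[E[f]]\ \text{ on }\mathbb C,\qquad \varphi=[f-F]\ \text{ on }\Omega .
\]
These functions have the following properties.
\begin{itemize}
\item[(a)] $\psi\le|\im x|$, $\varphi\le\psi$, and $\psi=0$ wherever $\varphi<0$.
\item[(b)] $\varphi\le-d'$ on $\mathbb R$.
\item[(c)] $v\le2\psi$ everywhere, and $v\le\varphi$ wherever $\varphi<0$.
\end{itemize}
Here (a) follows from \eqref{growth} and the local boundedness of $F_N$. Property (b) follows from the real estimate by the two-constants theorem in half-discs. For (c) we use the definition of $E$ and the identity $E[f_N]=L(D)(f_N-F_N)+(f_N-F_N)(f_N+F_N)/2$.

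Let $b\in[0,\infty]$ be the largest number such that $\psi=0$ for $0\le\im x<b$.
The Phragm\'en--Lindel\"of principle, applied to $\psi-\im x$, gives $\psi\le\max(\im x-b,0)$ in the upper half-plane.
Suppose that $b<d$, and take $t\in(b,d)$. By the three-lines theorem,
\[
\varphi\le-d'+(t-b+d')\,\frac{\im x}{t},\qquad0\le\im x\le t .
\]
At $\im x=b$ the right side equals $(t-b)(b-d')/t<0$. By (a), $\psi$ then vanishes in a wider strip, which contradicts the choice of $b$. So $b\ge d$.
Applying the three-lines theorem again, with $a=d'/d>1$, we get
\begin{equation}\label{kink}
\varphi\le a(\im x-d)\quad(0\le\im x<d),\qquad \varphi\le\psi\le\im x-d\quad(\im x\ge d).
\end{equation}
In particular $f_N\to Y$ for $0\le\im x<d$.

Let $x_0$ be the point in (P). Put
\[
\Pi=\{z:\re z-\im z>1\},\qquad \Pi_R=\{z\in\Pi:|z-1|<R\}.
\]
The function $r^mY(x_0+rz)$ satisfies an equation which tends to $\beta_mu^{(m)}+u^2/2=0$ as $r\to0$. The solution $c_0z^{-m}$ of the limit equation is holomorphic near $\overline\Pi$.
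So for each $R$ and all sufficiently small $r=r_n$, continuous dependence shows that $Y$ extends to a convex neighbourhood of $x_0+r\overline{\Pi}_R$ lying in $\im x>0$. We take for $\Omega$ the union of this neighbourhood and the strip.
By \eqref{kink}, the subharmonic function
\[
\chi(z)=r^{-1}\varphi(x_0+rz)-\tfrac12(a+1)\im z
\]
satisfies $\chi\le-\frac12(a-1)|\im z|$ on $\overline\Pi_R$. Hence
\[
\chi(z)\le-\tfrac12(a-1)\int_{\partial\Pi\cap\partial\Pi_R}|\im z'|\,\omega_R(z,dz'),
\]
where $\omega_R$ is the harmonic measure of $\Pi_R$.
As $R\to\infty$, this measure increases on $\partial\Pi$ to the Poisson measure of $\Pi$, whose first moment is infinite. So the right side tends to $-\infty$ locally uniformly in $\Pi$.

Fix $R$, and then $r$, so that $\chi\le-13$ on the quarter circle $z=2e^{i\vartheta}$, $-\pi/2\le\vartheta\le0$, which lies in $\Pi$.
By (c) and \eqref{kink}, $v(x_0+rz)\le-13r$ on this arc, and $v(x_0+rz)\le4r$ on the rest of the circle $|z|=2$.
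The mean value inequality gives $v(x_0)<0$.
Thus $|E[f_N]|\le1$ in a fixed disc about $x_0$ for large $N$. By Lemma \ref{KO} and Vitali's theorem, $Y$ is holomorphic at $x_0$. This contradicts (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that the oscillatory end is $+\infty$. Let us check \eqref{T} for every $\delta>0$.
The polynomial $p_+$ has no roots on $(-\infty,0]$, so $\gamma\ge c$.
On the real axis $Z'=\mathcal AZ+O(|Z|^2+e^{-H})$, where the eigenvalues of the matrix $\mathcal A$ are the roots of $p_+$ and have $\re\mu\ge-\lambda$.
In a suitable Euclidean norm, and for a small $\rho$, it follows that
\[
|Z|'\ge-(\lambda+\delta)|Z|-Ce^{-H}\qquad\text{whenever }0<|Z|\le\rho .
\]
Since $Y'(0)\ne0$, we can choose $\rho$ so that $|Z(s)|\ge\rho$ for large $N$. Integration gives the second condition in \eqref{T}.

From \eqref{kH} and \eqref{tau} we have $kH\le C(1+k+\log N)$. Therefore $k\le C\sqrt{\log N/N}\to0$, and $\log(6+Nk)\le(1/2+o(1))\log N$.
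Let $\Theta=1$ if (P) holds and $\Theta=2$ otherwise. Multiplying the inequalities of Lemmas \ref{tail} and \ref{pole}, we obtain
\[
H^2\le(\Theta d+o(1))(\lambda+\delta)\,\frac N2\cdot\frac{(1+o(1))\log N+2k|s|}{\cosh(ks/2)} .
\]
The ratio $k|s|/\cosh(ks/2)$ is bounded, so $K^2\le\Theta d(\lambda+\delta)/2$. It remains to let $\delta\to0$.
\end{proof}

\emph{Remark 3.1.} The oscillation was used only to verify \eqref{T}. The conclusion holds whenever, for each $\delta>0$, conditions \eqref{T} hold at one of the two ends. This end may depend on $N$.

\emph{Remark 3.2.} Let $x_0$ be a singular point with $\im x_0=d$. By Lemma \ref{KO}, the functions $r^mY(x_0+rz)$ have limit points $u$ as $r\to0$, and each of them satisfies
\begin{equation}\label{blow}
\beta_mu^{(m)}+\tfrac12u^2=0,\qquad|u(z)|\le C|\im z|^{-m}\qquad(\im z<0).
\end{equation}
No such $u$ can be continued to $z=0$ along the imaginary axis, since otherwise $x_0$ would be regular by continuous dependence.
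The set of limit points is closed and invariant under $u(z)\to\rho^mu(\rho z)$, $\rho>0$.

\section{Quasi-exact solutions of the Kuramoto--Sivashinsky equation}

For the equation
\[
u_t+uu_x+u_{xx}+\sigma u_{xxx}+u_{xxxx}=0,\qquad\sigma\ge0,
\]
we have $L=\mu^3+\sigma\mu^2+\mu$. Exact solutions of the form \eqref{ans} are known at $\sigma=0$, $12/\sqrt{47}$, $16/\sqrt{73}$ and $4$ \cite{KT,Kud88}. The quasi-exact solutions of \cite{KK} are attached to these four values.
Theorem \ref{upper} applies to any front or pulse in the sense of Definition 1.

For example, the exact fronts at
\[
(\sigma,A)=\left(\frac{12}{\sqrt{47}},\frac{60}{47^{3/2}}\right),\qquad(\sigma,A)=\left(\frac{16}{\sqrt{73}},\frac{90}{73^{3/2}}\right)
\]
go from the hyperbolic saddle $-A$ to the point $A$. This point is a sink by the Routh--Hurwitz criterion, since $A<\sigma$.
Such connections persist under small perturbations. So the error can be made arbitrarily small for all $(\sigma,A)$ near these two points.
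The next result covers every $\sigma$.

\begin{theorem}
For each $\sigma\ge0$ and all sufficiently large $A$ there is a front with $y_-=A$, $y_+=-A$ and two oscillatory ends. Let $\lambda=\min(\lambda_+,\lambda_-)$. This front is approximated by quasi-exact solutions with errors at most $e^{-(\kappa-o(1))\ell_N}$. Every approximating sequence has errors at least $e^{-(\sqrt2\kappa+o(1))\ell_N}$.
\end{theorem}

\begin{proof}
Existence follows by the known Conley index argument; see \cite{KH,Michelson} for the limit equation and for $\sigma=0$. We recall it.
The substitution $y=A\eta(A^{1/3}x)$ gives
\begin{equation}\label{KSfam}
\eta'''+a\eta''+b\eta'+\tfrac12(\eta^2-h)=0
\end{equation}
with $a=\sigma A^{-1/3}$, $b=A^{-2/3}$, $h=1$. Consider all $|a|,|b|,|h|\le1$.

Multiply \eqref{KSfam} by $\chi^6$, where $\chi\ge0$ is a cutoff function, and integrate by parts. We get $\int\eta^2\chi^6\le C+C\int|\eta|\chi^3$.
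So solutions defined on $\mathbb R$ are uniformly bounded in $L^2$ on unit intervals, and by the equation also in $C^2$.
Hence the set of bounded orbits is an isolated invariant set whose Conley index does not depend on $a,b,h$ \cite{Conley}.
The index is trivial, because for $a=b=0$, $h=-1$ we have $\eta'''\le-1/2$ and the set is empty.

For $a=b=0$, $h=1$ the function $\eta'\eta''+\eta^3/6-\eta/2$ has derivative $\eta''^2$. So the equilibria $-1$ and $1$ form an attractor--repeller pair, and this persists for small $a$ and $b$.
Without an orbit from $1$ to $-1$ the index would be the nontrivial wedge $S^1\vee S^2$. Thus a front exists for large $A$.

The roots of $p_\pm$, divided by $A^{1/3}$, are close to the cube roots of $\pm1$. So both ends are oscillatory, and Theorems \ref{upper} and \ref{lower} apply.
\end{proof}

\section{Quasi-exact solutions of the Korteweg--de Vries--Burgers equation}

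For the equation $u_t+uu_x+u_{xxx}=u_{xx}$ the traveling waves satisfy
\begin{equation}\label{kdvb}
y''-y'+\tfrac12(y^2-A^2)=0 .
\end{equation}
For every $A>0$ there is a front $Y$ with $y_-=A$ and $y_+=-A$, unique up to translation \cite{BS}. We have $p_+=(\mu+\nu)(\mu-1-\nu)$ and $p_-=(\mu-\mu_1)(\mu-\mu_2)$, where
\[
\nu=\tfrac12\bigl(\sqrt{1+4A}-1\bigr),\qquad\mu_{1,2}=\tfrac12\bigl(1\mp\sqrt{1-4A}\bigr).
\]
The end $+\infty$ is simple. The quasi-exact solutions of \cite{KK} are built on the exact front with $A=6/25$.

Here we can optimize over all quasi-exact fronts, without assuming that they are close to $Y$.
Let $\varepsilon_N(A)$ be the infimum of $\varepsilon[y]$ over all $k>0$ and all expressions \eqref{ans} with $y(+\infty)<0<y(-\infty)$.

\begin{lemma}\label{shadow}
There are $\varepsilon_0$ and $C$, depending only on $A$, such that each such $y$ with $\varepsilon=\varepsilon[y]\le\varepsilon_0$ satisfies $\sup_{\mathbb R}|y(\cdot+s)-Y|\le C\varepsilon$ for some $s$.
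\end{lemma}

\begin{proof}
Put $t=-x$, $y+A=\xi+\eta$ and $\dot y=\nu\xi-(1+\nu)\eta$. Then
\[
\dot\xi=\nu\xi+O(\xi^2+\eta^2+\varepsilon),\qquad\dot\eta=-(1+\nu)\eta+O(\xi^2+\eta^2+\varepsilon),
\]
and the limits of $\xi$ and $\eta$ at $t=-\infty$ are $O(\varepsilon)$.
Fix a small $\rho$, take $\varepsilon_0\le\rho^2$, and let $t_0$ be the first time at which $\max(|\xi|,|\eta|)=\rho$.
Variation of constants gives $|\eta|\le C\rho^2$ for $t\le t_0$, so $\xi(t_0)=\pm\rho$.

If $\xi(t_0)=-\rho$, then $y<-A-\rho/2$ and $\dot y<0$ at $t_0$. At a first later zero of $\dot y$ we would have $\ddot y\le\varepsilon-(y^2-A^2)/2<0$, which is impossible. So $y$ would never become positive. Hence $\xi(t_0)=\rho$.

The same holds for the front, which we translate so that it has the same $t_0$.
Let $\Delta$ be the supremum over $t\le t_0$ of the distance between the two orbits in the plane $(\xi,\eta)$.
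Integrating the equation for $\xi$ back from $t_0$ and the equation for $\eta$ from $-\infty$, we get $\Delta\le C(\rho\Delta+\varepsilon)$. Thus $\Delta\le C\varepsilon$.

After a fixed further time the front stays in a small neighbourhood of the sink $y=A$, where the flow contracts a suitable norm. Gronwall's inequality up to that time and the contraction after it complete the proof.
\end{proof}

Thus a small deviation does guarantee closeness to the true front, whatever the degree.

\begin{theorem}\label{thkdvb}
Let $\lambda=\re\mu_1$. For every $A>0$ we have $\varepsilon_N(A)\le e^{-(\kappa-o(1))\ell_N}$. For all $A\ge1/4$ and almost all $A\in(0,1/4)$,
\begin{equation}\label{sharp}
\lim_{N\to\infty}\frac{\log\varepsilon_N(A)}{\sqrt{N\log N}}=-\sqrt{\frac{\lambda d}{2}} .
\end{equation}
For $A<1/4$ it is enough that $\mu_1/\nu$ and $\mu_2/\nu$ be irrational and not Liouville numbers.
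\end{theorem}

\begin{proof}
The upper bound is Theorem \ref{upper}. By Lemma \ref{shadow}, any admissible sequence with errors tending to zero approximates $Y$, so Section 3 applies.

Let us verify (P). For a solution of \eqref{blow} with $m=2$, $\beta_2=1$, the first integral $u'^2/2+u^3/6$ vanishes, because $u$ decays as $\im z\to-\infty$. So $u=0$ or $u=-12(z-z_1)^{-2}$. By Remark 3.2, $u=-12z^{-2}$.

For $A>1/4$ the end $-\infty$ is oscillatory, and Theorem \ref{lower} gives \eqref{sharp}.

Let $A\le1/4$, and suppose that
\begin{equation}\label{dio}
|q\mu_i-p\nu|\ge c_1q^{-C_1},\qquad i=1,2,
\end{equation}
for all positive integers $p$ and $q$. We may assume $c_1\le\nu$.
Condition \eqref{dio} holds when both ratios $\mu_i/\nu$ are irrational and not Liouville. This is so at $A=1/4$, where they equal $1+\sqrt2$. It is also so for almost all $A<1/4$, since the ratios are nonconstant analytic functions of $A$.
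We check the conditions of Remark 3.1.

The second condition in \eqref{T} holds at both ends.
At $+\infty$ the argument in the proof of Theorem \ref{lower} applies, because $\nu<\mu_1$.
At $-\infty$ put $w=A-y_N$ and $h=\mu_2w-w'$. Then $(D-\mu_1)h=E[y_N]-w^2/2$ and $h$ is bounded. So for $t\ge0$
\[
h(s-t)=\int_{s-t}^\infty e^{\mu_1(s-t-x)}\bigl(\tfrac12w^2-E[y_N]\bigr)dx\ge ce^{-\mu_1t}-e^{-H}/\mu_1 .
\]

The first condition in \eqref{T} holds at one end at least.
At $+\infty$ it holds if $k>2\nu$, or if $|\nu-qk|\ge c_1k^{C_1+1}/4$ for all integers $q\ge0$.
In the remaining case $k\le2\nu<1$, and the last inequality fails for some $q$ with $1\le q\le1/k$.
If $p\ge1$ and $|\mu_i-pk|\le1$, then $p\le2/k$ and
\[
q|\mu_i-pk|\ge|q\mu_i-p\nu|-p|\nu-qk|\ge c_1k^{C_1}/2 .
\]
Hence $|p_-(nk)|\ge ck^{2C_1+2}$ for all $n\ge0$, which is the required condition at $-\infty$.
\end{proof}

\emph{Remark 5.1.} Some values of $A$ must be excluded from \eqref{sharp}, since $\varepsilon_2(6/25)=0$.

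\emph{Remark 5.2.} The optimal accuracy can be reached without knowing $Y$ or $d$. For $k=\nu/j$, $j=1,\dots,N$, minimize the quartic polynomial $J$ of Remark 2.1 under the linear conditions $y(\pm\infty)=\mp A$, and keep the best result. The minima exist because $J$ is coercive. By Theorem \ref{upper} and Lemma \ref{shadow}, both the error and the distance to a translate of $Y$ are at most $e^{-(\kappa-o(1))\ell_N}$.

\section{Quasi-exact solutions of the Kawahara equation}

For the equation $u_t+uu_x+u_{xxx}=u_{xxxxx}$ \cite{Kawahara} we put $w=y+A$ and obtain
\begin{equation}\label{kaw}
w''''-w''+Aw=\tfrac12w^2 .
\end{equation}
The quasi-exact solutions of \cite{KK} are built on the exact pulse with $A=36/169$.

For every $A>0$ there is a ground state, that is, a solution obtained by maximizing $I(w)=\int w^3$ under the condition $\|w\|^2\equiv\int(w''^2+w'^2+Aw^2)=1$; see \cite{Levandosky}.
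It can be chosen with Fourier transform $\widehat w\ge0$, by the rearrangement idea of \cite{LS}. We recall the argument.

Replacing $\widehat w$ by $|\widehat w|$ preserves the norm and does not decrease $I$. So there is a maximizing sequence with $\widehat w_n\ge0$.
For it $w_n(0)=\max|w_n|\ge A\,I(w_n)$, and hence a weak limit $w$ is nonzero.
Put $a=\|w\|^2$. The splitting $I(w_n)=I(w)+I(w_n-w)+o(1)$ gives $1\le a^{3/2}+(1-a)^{3/2}$. So $a=1$ and $w$ is a maximizer.
A positive multiple of it solves \eqref{kaw}.

\begin{theorem}
Let $w$ be a ground state with $\widehat w\ge0$, let $Y=w-A$, and put
\[
\lambda=\Bigl(\tfrac12-\tfrac12\sqrt{1-4A}\Bigr)^{1/2}\quad(A\le\tfrac14),\qquad\lambda=\tfrac12\bigl(1+2\sqrt A\bigr)^{1/2}\quad(A>\tfrac14).
\]
For every $A>0$ the pulse $Y$ is approximated by quasi-exact solutions with errors at most $e^{-(\kappa-o(1))\ell_N}$. For every $A>1/4$, all approximating sequences have errors at least $e^{-(\kappa+o(1))\ell_N}$.
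\end{theorem}

\begin{proof}
The roots of $\mu^4-\mu^2+A$ show that $Y$ is a wave with $\lambda_\pm=\lambda$, and that both ends are oscillatory for $A>1/4$. It remains to prove (P).

By Lemma \ref{sector} and a shift of the contour, $\widehat w(\xi)=O(e^{-t|\xi|})$ for each $t<d$. So the integral
\[
w(it)=\frac1\pi\int_0^\infty\widehat w(\xi)\cosh(t\xi)\,d\xi
\]
converges for $0\le t<d$. It diverges for $t>d$, since otherwise $w$ would be holomorphic in a wider strip.
The Laplace integral of a nonnegative function is singular at its abscissa of convergence \cite{Widder}. Hence $x_0=id$ is a singular point.

Let $u$ be a limit point from Remark 3.2, and put $U(t)=u(-it)$ for $t>0$.
Then $U''''=U^2/2$ and $0\le U\le Ct^{-4}$. The integral formula shows that $U$ is convex and nonincreasing.
Also $U\to\infty$ as $t\to0$, because a bounded solution would continue to $t=0$.
Since $U$ is analytic, it follows that $U>0$ and $U'<0$.
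The decay at infinity gives the first integral
\[
U'U'''-\tfrac12U''^2=\tfrac16U^3 .
\]

We reduce the order in the standard way \cite{PT}. As a function of $U$, the quantity $G=(-U')^{3/2}$ satisfies $G_{UU}=\frac14U^3G^{-5/3}$.
The substitution $G=U^{15/8}\zeta(\log U)$ gives
\[
\zeta''+\tfrac{11}4\zeta'+\tfrac{105}{64}\zeta-\tfrac14\zeta^{-5/3}=0,\qquad\zeta>0 .
\]
This is a damped oscillator with the potential $\frac{105}{128}\zeta^2+\frac38\zeta^{-2/3}$. The potential has one critical point and tends to infinity at $0$ and at $\infty$.
Therefore $\zeta^{8/3}\to16/105$ as $U\to\infty$. This means that $U'^4\sim\frac{16}{105}U^5$, and so $U\sim1680\,t^{-4}$ as $t\to0$.

By \eqref{blow} and Vitali's theorem, $\rho^4u(\rho z)\to1680\,z^{-4}$ in $\im z<0$ as $\rho\to0$. By Remark 3.2 this function is itself a limit point, which is (P).
\end{proof}

\section{Conclusion}

We have shown that the error of quasi-exact solutions can be made arbitrarily small at all parameter values for which a wave exists. Degree $N$ gives the error $\exp(-(\kappa-o(1))\sqrt{N\log N})$, with $\kappa=\sqrt{\lambda d/2}$.
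For the Korteweg--de Vries--Burgers equation the constant is exact at all $A\ge1/4$ and almost all smaller $A$, and a small error implies closeness to the true front.
For the Kawahara ground states considered above it is exact at all $A>1/4$.
We have not obtained a lower bound for the Kawahara pulses with $A\le1/4$. For the Kuramoto--Sivashinsky fronts the factor $\sqrt2$ remains, because property (P) has not been proved for them.

\end{document}
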